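# Lower central series of graph products with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamza proved that the lower central Lie algebra commutes with graph products of finitely generated pro-$p$ groups whose lower central quotients are torsion-free. We compute all lower central quotients of graph products for a larger class of groups, in which torsion is allowed. In degrees at most $2p$ we need no hypothesis on the groups. In particular, we determine the Lie algebra of every right-angled Coxeter group and prove a conjecture of Vylegzhanin and Veryovkin. We also find a necessary and sufficient condition for Hamza's isomorphism to hold.

## 1. Introduction

Fix a prime $p$. Unless called discrete, groups are finitely generated pro-$p$ groups. Subgroups are closed but need not be finitely generated. We write $[x,y]=xyx^{-1}y^{-1}$ and use the following notation.

- $L_n(G)=\gamma_nG/\gamma_{n+1}G$ and $L(G)=\bigoplus_n L_n(G)$.
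- $I=I_G$ is the augmentation ideal of $\mathbb Z_p[[G]]$, and $D_nG=G\cap(1+I^n)$.
- $h_G(z)$ is the Hilbert series of $\operatorname{gr}\mathbb F_p[[G]]$ for the augmentation filtration.

Let $\Gamma$ be a simple graph on $\{1,\dots,r\}$. The graph product $G_\Gamma$ is the coproduct of groups $G_1,\dots,G_r$ modulo the relations $[G_u,G_v]=1$ for the edges $uv$. A set $\Delta$ of vertices spans a full subgraph and defines a retract $G_\Delta$ of $G_\Gamma$. The graph product $\Gamma L$ of the Lie algebras $L(G_v)$ is defined in the same way, and it maps onto $L(G_\Gamma)$.

For a finitely generated discrete group, tensoring $L_n$ or $I/I^{n+1}$ with $\mathbb Z_p$ gives the corresponding object for the pro-$p$ completion. Completion preserves graph products. Our results therefore apply to discrete groups, one prime at a time.

### Known results

Hamza [H, Theorem 2] proved that $\Gamma L\cong L(G_\Gamma)$, and that this algebra is torsion-free, if every $L(G_v)$ is torsion-free. This extends Shmel'kin's theorem on free products [Sh] and the theorem of Droms and Duchamp–Krob on right-angled Artin groups (see [Wa]).

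The analogues for the Zassenhaus filtration need no hypothesis [Li, PR, H]. Leoni, Martínez-Pérez and Weigel [LMW] treat amalgamated products, but their conclusion for the integral lower central series again assumes torsion-freeness.

With torsion, the results I know of concern special families.

- Free products of cyclic groups were treated in low degrees by Struik [St] and Waldinger–Gaglione [WG]. Special free products were treated by Gaglione [Ga], and $C_p*\mathbb Z$ by Labute [La].
- For a general right-angled Coxeter group $W$, bases of $L_n(W)$ are known for $n\le4$ [Ve, VR].
- Vylegzhanin and Veryovkin [VV] constructed an explicit Lie algebra $N_{\mathcal K}$ and a surjection $N_{\mathcal K}[t]\to L_{\ge2}(W)$. They conjectured that it is an isomorphism.

### New results

**Definition.** A group $G$ is *split* if, for every $n$, the module $I/I^{n+1}$ is a direct sum of cyclic $\mathbb Z_p$-submodules $Z_i$ such that each $I^k/I^{n+1}$ is the sum of its intersections with the $Z_i$.

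Section 5 shows that the following groups are split:

- every group with $L(G)$ torsion-free, which is Hamza's hypothesis;
- the cyclic group $C_p$;
- every group with abelianization of exponent $p$ and quadratic (for example, Koszul) algebra $\operatorname{gr}\mathbb F_p[[G]]$;
- every Demushkin group for odd $p$, and the pro-$p$ completion of every closed surface group, orientable or not.

Define the polynomial
$$P_\Gamma(y_1,\dots,y_r)=\sum_\sigma\ \prod_{v\in\sigma}(1-y_v)\prod_{v\notin\sigma}y_v ,$$
where $\sigma$ runs over all cliques of $\Gamma$, including the empty one.

**Theorem A.** *Let $G_1,\dots,G_r$ be split, put $G=G_\Gamma$, and fix $n\ge1$. Let $Z_i$ $(i\in\Omega_v)$ be the cyclic summands of $I_{G_v}/I_{G_v}^{n+1}$. For a multi-index $\alpha$ on $\bigsqcup_v\Omega_v$, give the cyclic module $Z^\alpha=\bigotimes_iZ_i^{\otimes\alpha_i}$ the tensor filtration. Define integers $c_\alpha$ by*
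$$\prod_{\alpha\ne0}(1-z^\alpha)^{c_\alpha}=P_\Gamma(y_1,\dots,y_r),\qquad y_v=1+\sum_{i\in\Omega_v}z_i .$$

*(a) The $c_\alpha$ are nonnegative, and*
$$L_n(G)\cong\bigoplus_vL_n(G_v)\oplus\bigoplus_{\alpha\neq 0}(\operatorname{gr}_nZ^\alpha)^{\oplus c_\alpha}.$$

*(b) The natural map $L_n(G)\to\bigoplus_vL_n(G_v)\oplus I_G^n/I_G^{n+1}$ is injective.*

*(c) The group $G$ is split, and $D_nG/\gamma_nG\cong\prod_vD_nG_v/\gamma_nG_v$.*

Part (b) determines the bracket, since Lemma 2 below describes the graded group ring. For $n\le2p$, part (b) and a version of (a) hold for arbitrary vertex groups (Theorem 4).

The formula becomes numerical in an important case. Say that $G$ has *slope* $e\ge0$ if $pI\subseteq I^{e+1}$ and multiplication by $p$ induces injections
$$t\colon I^k/I^{k+1}\to I^{k+e}/I^{k+e+1}\qquad(k\ge1).$$
The first three families listed above have slopes $0$, $p-1$ and $1$ respectively. Put $\Bbbk_0=\mathbb Z_p$, and $\Bbbk_e=\mathbb F_p[t]$ with $\deg t=e$ for $e\ge1$. A group of slope $e$ defines a graded $\Bbbk_e$-algebra $R(G)=\Bbbk_e\oplus\operatorname{gr}I$.

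**Corollary B.** *Let $G_v$ have slope $e_v$. Let $\Gamma_e$ be the full subgraph on the vertices with $e_v\le e$. Define $c_{k,e}$ by*
$$\prod_{k\ge1}(1-z^k)^{c_{k,e}}=\left.P_{\Gamma_e}/P_{\Gamma_{e-1}}\right|_{y_v=h_{G_v}(z)},$$
*with $P_\emptyset=1$ and $c_{k,e}=0$ for $k\le0$. Then*
$$L_n(G_\Gamma)\cong\bigoplus_vL_n(G_v)\oplus\mathbb Z_p^{\,c_{n,0}}\oplus\mathbb F_p^{\,s_n},\qquad s_n=\sum_{e\ge1}\sum_{j\ge0}c_{n-je,e}.$$
*If all slopes equal $e$, then $G_\Gamma$ has slope $e$, and $R(G_\Gamma)$ is the graph product of the $\Bbbk_e$-algebras $R(G_v)$.*

The case $e=0$ recovers Hamza's theorem on the lower central series (Section 7). The case $e=p-1$ gives the following.

**Theorem C.** *Let $G$ be the discrete graph product of groups of order $p$ over $\Gamma$. Let $\mathfrak g$ be the graded Lie algebra over $\mathbb F_p[t]$, where $\deg t=p-1$, with generators $x_v$ of degree $1$ and relations*
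$$[x_u,x_v]=0\quad(uv\text{ an edge}),\qquad(\operatorname{ad}x_u)^px_v+t[x_u,x_v]=0\quad(\text{all }u,v).$$
*Then $D_nG=\gamma_nG$ for all $n$, and*
$$L(G)\cong\Big(\bigoplus_v\mathbb F_px_v\Big)\oplus[\mathfrak g,\mathfrak g]\subseteq\mathfrak g$$
*as graded Lie rings. On $L_{\ge2}(G)$, the variable $t$ acts as the $p$-th power map. This $\mathbb F_p[t]$-module is free with $c_k$ generators in degree $k$, where*
$$\prod_{k}(1-z^k)^{c_k}=P_\Gamma(h,\dots,h),\qquad h=1+z+\dots+z^{p-1}.$$
*In particular, for $p=2$ we have $\dim L_n(G)=c_2+\dots+c_n$ for $n\ge2$, and the Vylegzhanin–Veryovkin conjecture holds.*

For example, $C_2*C_2*C_2$ has $P_\Gamma=(1+z)^2(1-2z)$. So $L_2,\dots,L_6$ have dimensions $3,5,8,14,23$.

The last result shows that, with torsion, the answer must differ from $\Gamma L$ except for direct factors.

**Theorem D.** *Let $G_1,\dots,G_r$ be arbitrary nontrivial finitely generated pro-$p$ groups. The map $\Gamma L\to L(G_\Gamma)$ is an isomorphism if and only if every vertex $v$ for which $L(G_v)$ has torsion is adjacent to all other vertices.*

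The main tool is the representation in Proposition 3, which is in the spirit of the Magnus and Shmel'kin embeddings. Filtered normal forms over fields appear in [Li, LMW]. Treating the $p$-th power map as a variable $t$ goes back to Lazard [Lz], and a squaring operation is used in [VV].

Theorem A does not cover $C_{p^k}$ for $k\ge2$. For those vertex groups I obtain only the degrees $n\le2p$.

## 2. Filtered modules

Fix $n\ge1$. A *filtered module* is a finitely generated $\mathbb Z_p$-module
$$X=F_0X\supseteq F_1X\supseteq\dots\supseteq F_{n+1}X=0.$$
Thus $\operatorname{gr}_nX=F_nX$. We call $X$ *split* if it is a direct sum of cyclic filtered modules.

All constructions are truncated, that is, divided by $F_{n+1}$. We filter $X\otimes Y$ by the sums of the images of $F_iX\otimes F_{k-i}Y$, and then truncate. Similarly, $\operatorname{Lie}(X)=\bigoplus_m\operatorname{Lie}^m(X)$ is the truncated free Lie algebra on the module $X$. Its term $F_k$ is spanned by brackets of elements whose filtration degrees add up to at least $k$. We call $m$ the *length*. We put $\mathbf I_G=I_G/I_G^{n+1}$ and $\mathbf I_v=\mathbf I_{G_v}$.

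Say that $X$ has the *retraction property* if, for every $m\ge1$, the natural map $\iota\colon\operatorname{Lie}^m(X)\to X^{\otimes m}$ has a linear left inverse preserving the filtration.

**Lemma 1.** *(i) Let $X=\bigoplus_i Z_i$ be split. Then $X$ has the retraction property, and*
$$\operatorname{Lie}(X)\cong\bigoplus_\beta(Z^\beta)^{\oplus l_\beta},\qquad\text{where }\prod_\beta(1-z^\beta)^{l_\beta}=1-\sum_iz_i.$$

*(ii) If $X=F_2X$ and $n\le2p$, then $X$ has the retraction property.*

*Proof.* (i) Let $\zeta_i$ generate $Z_i$. Let $\mathcal L\subset\mathcal T$ be the free Lie and free associative $\mathbb Z_p$-algebras on symbols $\zeta_i$, with their multigradings. Put $\mathfrak a_{i,k}=\{c\in\mathbb Z_p:c\zeta_i\in F_kZ_i\}$. If $\beta$ consists of the letters $i_1,\dots,i_m$, put
$$\mathfrak a_{\beta,k}=\sum_{k_1+\dots+k_m=k}\mathfrak a_{i_1,k_1}\cdots\mathfrak a_{i_m,k_m}.$$
This ideal does not depend on the order of the letters.

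By multilinearity, for $k\le n+1$ the preimages of $F_k$ in $\mathcal T$ and $\mathcal L$ are $\bigoplus\mathfrak a_{\beta,k}\mathcal T_\beta$ and $\bigoplus\mathfrak a_{\beta,k}\mathcal L_\beta$. Hence $\iota$ is the direct sum of the maps
$$\mathcal L_\beta\otimes Z^\beta\to\mathcal T_\beta\otimes Z^\beta.$$
By the Poincaré–Birkhoff–Witt theorem (PBW), $\mathcal L_\beta$ is a direct summand of $\mathcal T_\beta$ of rank $l_\beta$. This proves (i).

(ii) For $m<p$, left-normed bracketing divided by $m$ is a left inverse, by the Dynkin–Specht–Wever identity. For $2m>n$ both modules vanish. The remaining case is $m=p$ and $n=2p$. There, neither module changes if $X$ is replaced by $X/F_3X$. This quotient has a single filtration jump, so it is split. ∎

## 3. A filtered normal form

Let $W_\Gamma$ be the right-angled Coxeter group of $\Gamma$. For each $w\in W_\Gamma$, choose a reduced word $v_1\cdots v_k$ and put
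$$\mathbf I_w=\mathbf I_{v_1}\otimes\dots\otimes\mathbf I_{v_k}.$$
The empty word gives $\mathbb Z_p$. For a set $\Delta$ of vertices, let $W_\Gamma^\Delta$ consist of the elements with no reduced word ending in a letter of $\Delta$.

**Lemma 2.** *Let the vertex groups be arbitrary. Filter $Y=\mathbb Z_p[[G_\Gamma/G_\Delta]]$ by the submodules $I_{G_\Gamma}^kY$. Then multiplication gives an isomorphism of filtered modules*
$$\bigoplus_{w\in W_\Gamma^\Delta}\mathbf I_w\ \cong\ Y/I_{G_\Gamma}^{n+1}Y .$$

*Proof.* Suppose first that the $G_v$ are finite. Let $\mathsf G\supseteq\mathsf S$ be the discrete graph products over $\Gamma$ and $\Delta$. By Green's normal form theorem [Gr], every coset is uniquely of the form $g_1\cdots g_k\mathsf S$, where $v_1\cdots v_k$ is the chosen word of some $w\in W_\Gamma^\Delta$ and $1\ne g_i\in G_{v_i}$.

The element $(g_1-1)\cdots(g_k-1)\mathsf S$ equals this coset plus a combination of shorter cosets. Therefore, without truncation,
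$$\mathbb Z_p[\mathsf G/\mathsf S]=\bigoplus_{w\in W_\Gamma^\Delta}I_{G_{v_1}}\otimes\dots\otimes I_{G_{v_k}}.$$
Let $F_j$ be the direct sum of the tensor filtrations. Clearly $F_j\subseteq I_{\mathsf G}^j\,\mathbb Z_p[\mathsf G/\mathsf S]$.

For the reverse inclusion, multiply $a_1\cdots a_k\mathsf S$ on the left by $a\in I_{G_u}$. There are three cases.

1. The word $uv_1\cdots v_k$ is not reduced. Then $a$ commutes past the earlier factors and multiplies a factor $a_i\in I_{G_u}$.
2. The word is reduced and $uw\in W_\Gamma^\Delta$. Then the product is a tensor in the summand for $uw$.
3. The word is reduced and $uw\notin W_\Gamma^\Delta$. Then $u\in\Delta$ and $u$ is adjacent to every $v_i$, so the product is zero.

In each case $I_{G_u}F_j\subseteq F_{j+1}$. Since the $G_u$ generate $\mathsf G$, we get $I_{\mathsf G}F_j\subseteq F_{j+1}$. So the two filtrations agree.

Pro-$p$ completion does not change the truncated module. This proves the lemma for finite $G_v$. The general case follows by taking inverse limits over the finite quotients of the $G_v$, since inverse limits are exact on compact modules. ∎

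We also need the growth series of $W_\Gamma$ [Da, Chapter 17]. Give the letter $v$ the weight $y_v-1$, and let $f_\Gamma$ be the sum of the weights of all elements of $W_\Gamma$. Then
$$f_\Gamma=\frac{\prod_vy_v}{P_\Gamma},\qquad\text{and the sum over }W_\Gamma^\Delta\text{ is }f_\Gamma/f_\Delta.\tag{1}$$

## 4. Proof of Theorem A

We add one vertex at a time. Let $A$ and $H$ be groups, let $S\le H$, and put
$$G=(A\sqcup H)/\langle\!\langle[A,S]\rangle\!\rangle,\qquad Q=A\times H.$$
Let $Y$ be the truncation of $\mathbb Z_p[[H/S]]$ for the $I_H$-adic filtration, so that $Y=\mathbb Z_pS\oplus F_1Y$. Put
$$V=(\mathbb Z_p\oplus\mathbf I_A)\otimes Y,\qquad M=\mathbf I_A\otimes F_1Y.$$
The group $Q$ acts on both modules, and it acts trivially on $\operatorname{gr}V$. As a filtered module, $M$ is a direct summand of $V$. Also $M=F_2M$.

The retractions of $G$ onto $A$ and $H$ give
$$L_n(G)=L_n(A)\oplus L_n(H)\oplus K,\qquad K=\ker\big(L_n(G)\to L_n(Q)\big).$$

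**Proposition 3.** *If $M$ has the retraction property, then $K\cong\operatorname{gr}_n\operatorname{Lie}(M)$, and $K\to I_G^n/I_G^{n+1}$ is injective.*

*Proof.* Let $\bar G=G/\gamma_{n+1}G$. Let $C$ be the image in $\bar G$ of $\ker(G\to Q)$, and put $C_{(k)}=C\cap\gamma_k\bar G$. Then $C=C_{(2)}$. Since $\gamma_{n+1}G$ maps onto $\gamma_{n+1}Q$, we have $K=C_{(n)}$.

*Step 1: a surjection $\operatorname{Lie}(M)\to L(C)$.* For $a,a'\in A$, $h,h'\in H$ and $s\in S$, we have
$$[a,hs]=[a,h],\qquad{}^{a'}[a,h]=[a'a,h][a',h]^{-1},\qquad{}^{h'}[a,h]=[a,h']^{-1}[a,h'h].\tag{2}$$
So the commutators $[a,h]$ generate $C$.

The continuous map $(a,hS)\mapsto[a,h]$ extends to a linear map $\mathbb Z_p[[A\times H/S]]\to C^{\rm ab}$. Let $\kappa$ be its restriction to $\widetilde M=I_A\,\widehat\otimes\,I_H\mathbb Z_p[[H/S]]$. Then
$$\kappa\big((a-1)\otimes(h-1)S\big)=[a,h].$$
By (2), $\kappa$ is surjective and $Q$-equivariant.

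For $k\ge2$ we have $F_k\widetilde M\subseteq I_Q^{k-2}\widetilde M$. Since $C\subseteq\gamma_2\bar G$, the map $\kappa$ sends $F_k\widetilde M$ into the image of $C_{(k)}$. In particular, it factors through $M=\widetilde M/F_{n+1}$.

Taking brackets gives surjections $\kappa_m\colon\operatorname{Lie}^m(M)\to L_m(C)$. Because $[C_{(i)},C_{(j)}]\subseteq C_{(i+j)}$ and $C_{(n+1)}=1$, they are defined on the truncated modules, and
$$\kappa_m\big(F_k\operatorname{Lie}^m(M)\big)\subseteq\text{the image of }\gamma_mC\cap C_{(k)}.\tag{3}$$

*Step 2: a representation of $G$.* Let $T=\bigoplus_{m=0}^nV^{\otimes m}$ be the truncated tensor algebra modulo tensors of length greater than $n$. Let $\mathcal U$ be the group of linear automorphisms $f$ of $T$ with $(f-1)F_kT\subseteq F_{k+1}T$ for all $k$. This is a pro-$p$ group. The diagonal action of $Q$ by algebra automorphisms gives a homomorphism $d\colon Q\to\mathcal U$.

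Put $\varepsilon=1\otimes S\in V$ and $y=1+\varepsilon\in T^\times$. Let $\ell$ be left multiplication by $y$. Both $\ell$ and $\ell^{-1}$ preserve the filtration, so $\ell$ normalizes $\mathcal U$. Define
$$\rho(a)=\ell\,d(a)\,\ell^{-1}\quad(a\in A),\qquad\rho(h)=d(h)\quad(h\in H).$$
For $s\in S$, the map $d(s)$ commutes with $d(a)$. It also commutes with $\ell$, because $s$ fixes $\varepsilon$. So $\rho$ defines a homomorphism $G\to\mathcal U$, and consequently $\rho(I_G^k)T\subseteq F_kT$.

Put $\mu(g)=\rho(g)1$, and let $\bar g$ be the image of $g$ in $Q$. The formula $\rho(g)\xi=\mu(g)\cdot d(\bar g)\xi$ holds on $A$ and $H$, hence on $G$. The constant term of $\mu(g)$ is $1$. Thus $\mu$ is multiplicative on $\ker(G\to Q)$, and
$$\mu([a,h])=y\,(ay)^{-1}(ahy)(hy)^{-1}=1+(a-1)(h-1)\varepsilon+(\text{length}\ge2).\tag{4}$$

The filtered projection $V\to M$ induces a filtered algebra map $\pi\colon T\to\bigoplus_{m\ge0}M^{\otimes m}$. For $x\in\mathbb Z_p[[G]]$, put $\Phi(x)=\pi(\rho(x)1)$. Then $\Phi$ is linear and $\Phi(I_G^k)\subseteq F_k$. It therefore induces a group homomorphism
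$$\Phi\colon C\to1+\bigoplus_{m\ge1}M^{\otimes m}.$$

*Step 3: comparison.* If $c\in\gamma_mC$, then $\Phi(c)-1$ has only terms of length at least $m$. The terms of length $m$ define maps $\Phi_m\colon L_m(C)\to M^{\otimes m}$, which together form a Lie homomorphism. By (4), $\Phi_1\kappa_1=\mathrm{id}$. Hence $\Phi_m\kappa_m=\iota$ for all $m$.

Let $\lambda=\bigoplus\lambda_m$ be a filtered left inverse of $\iota$. Then $\lambda_m\Phi_m\kappa_m=\mathrm{id}$. Since $\kappa_m$ is surjective, $\lambda_m\Phi_m$ is an isomorphism with inverse $\kappa_m$. Define
$$\varphi\colon C_{(n)}\to F_n\operatorname{Lie}(M),\qquad\varphi(c)=\lambda(\Phi(c)-1).$$
This is a continuous homomorphism, because $F_n\cdot F_n=0$. It factors through $I_G^n/I_G^{n+1}$.

Suppose $1\ne c\in C_{(n)}$. Since $C$ is nilpotent, $c\in\gamma_mC\setminus\gamma_{m+1}C$ for some $m$. The component of $\varphi(c)$ of length $m$ is $\lambda_m\Phi_m(c)\ne0$. So $\varphi$ is injective.

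Suppose $x\in F_n\operatorname{Lie}^m(M)$. By (3), some $c\in\gamma_mC\cap C_{(n)}$ represents $\kappa_m(x)$. Then $\varphi(c)$ equals $x$ plus longer terms in $F_n$. Descending induction on $m$ shows that $\varphi$ is surjective. ∎

Write $[v]=\{1,\dots,v\}$, and let $\Lambda_v$ be the set of neighbours of $v$ in $[v-1]$. Put
$$M_v=\mathbf I_v\otimes\bigoplus_w\mathbf I_w,$$
where $w$ runs over the non-identity elements of $W_{[v-1]}^{\Lambda_v}$.

**Theorem 4.** *Suppose that all $G_v$ are split, or that $n\le2p$. Then the map in Theorem A(b) is injective, and*
$$L_n(G_\Gamma)\cong\bigoplus_vL_n(G_v)\oplus\bigoplus_v\operatorname{gr}_n\operatorname{Lie}(M_v).$$

*Proof.* Apply Proposition 3 with $A=G_v$, $H=G_{[v-1]}$ and $S=G_{\Lambda_v}$, so that $G=G_{[v]}$. By Lemma 2, $M\cong M_v$. Sums and tensor products of split modules are split. So in either case Lemma 1 gives the retraction property. The decomposition follows by induction on $v$.

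Suppose that $x\in L_n(G_{[v]})$ vanishes in the graded group ring and in every $L_n(G_u)$. By naturality and induction, its image in $L_n(G_{[v-1]})$ is zero. So $x\in K$, and $x=0$ by Proposition 3. ∎

*Proof of Theorem A.* Part (b) is contained in Theorem 4.

For (a), note that $M_v$ is a direct sum of modules $Z^\alpha$; those with $|\alpha|>n$ vanish after truncation. By (1), their multiplicities have generating series
$$\chi_v=(y_v-1)\big(f_{[v-1]}/f_{\Lambda_v}-1\big).$$
By Lemma 1, $\operatorname{Lie}(M_v)\cong\bigoplus_\alpha(Z^\alpha)^{\oplus b_{\alpha,v}}$, where the nonnegative integers $b_{\alpha,v}$ satisfy $\prod_\alpha(1-z^\alpha)^{b_{\alpha,v}}=1-\chi_v$.

Separating the cliques in $[v]$ according to whether they contain $v$ gives
$$P_{[v]}/P_{[v-1]}=y_v+(1-y_v)f_{[v-1]}/f_{\Lambda_v}=1-\chi_v.$$
The product over $v$ telescopes to $P_\Gamma$. So $c_\alpha=\sum_vb_{\alpha,v}$, and (a) follows from Theorem 4.

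For (c), Lemma 2 with $\Delta=\emptyset$ shows that $G$ is split. The retractions give a surjection
$$D_nG/\gamma_nG\to\prod_vD_nG_v/\gamma_nG_v.$$
If $g$ represents an element of its kernel, then (b) in degrees $1,\dots,n-1$ shows successively that $g\in\gamma_2G,\dots,g\in\gamma_nG$. ∎

## 5. Slopes and examples

Let $Z(d,e)$ be the truncation of $\mathbb Z_p$ for the filtration in which $p^j$ has degree $d+je$. Then
$$Z(d,e)\otimes Z(d',e')\cong Z(d+d',\max(e,e')).\tag{5}$$
The module $\operatorname{gr}_nZ(d,0)$ is $\mathbb Z_p$ if $d=n$, and zero otherwise. For $e\ge1$, the module $\operatorname{gr}_nZ(d,e)$ is $\mathbb F_p$ if $n-d\in e\mathbb Z_{\ge0}$, and zero otherwise.

**Lemma 5.** *If $G$ has slope $e$, then $\mathbf I_G\cong\bigoplus_{d=1}^nZ(d,e)^{\oplus h_d}$, where $h_G=\sum h_dz^d$. In particular, $G$ is split.*

*Proof.* The graded $\Bbbk_e$-module $\operatorname{gr}I$ is torsion-free and finitely generated in each degree, so it is free. Lifting a homogeneous basis gives a filtered map from a sum of modules $Z(d,e)$ to $\mathbf I_G$. This map is bijective on associated graded modules, so it is a filtered isomorphism. Reduction modulo $p$ identifies the multiplicities. ∎

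*Proof of Corollary B.* By Lemma 5 and (5), $Z^\alpha\cong Z(k,e)$, where $k$ is the sum of the degrees of its factors and $e$ is their largest slope.

In the identity defining $c_\alpha$, substitute $z_i=z^d$ if $Z_i=Z(d,e_v)$ with $e_v\le e$, and $z_i=0$ otherwise. Modulo $z^{n+1}$, the right side becomes $P_{\Gamma_e}$ evaluated at the $h_{G_v}$. So, for $k\le n$, the total multiplicity of the terms of degree $k$ and slope exactly $e$ is $c_{k,e}$. Theorem A(a) now gives the formula.

If all slopes equal $e$, then Lemma 2 and (5) show that $G_\Gamma$ has slope $e$ and that
$$R(G_\Gamma)=\bigoplus_{w\in W_\Gamma}\operatorname{gr}I_{G_{v_1}}\otimes_{\Bbbk_e}\dots\otimes_{\Bbbk_e}\operatorname{gr}I_{G_{v_k}}.$$
The graph product of the algebras $R(G_v)$ is spanned by the same tensors. So its natural map to $R(G_\Gamma)$ is an isomorphism. ∎

**Proposition 6.**

1. *If $L(G)$ is torsion-free, then $G$ has slope $0$.*
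2. *The group $C_p$ has slope $p-1$.*
3. *Let $e\ge1$. If $pI\subseteq I^{e+1}$ and $\operatorname{gr}\mathbb F_p[[G]]$ is defined by relations of degree at most $e+1$, then $G$ has slope $e$.*
4. *Let $q\in p\mathbb Z_p$ and $d\ge2$. The group on $x_1,\dots,x_d$ with the following single relator is split:*
$$x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d]\quad(d\text{ even}),\qquad x_1^q[x_2,x_3]\cdots[x_{d-1},x_d]\quad(d\text{ odd}).$$

For $e=1$, the condition $pI\subseteq I^2$ says that $p$ kills $G^{\rm ab}$. Part 4 contains all Demushkin groups for odd $p$, and the completions of orientable surface groups of positive genus. For $p=2$, parts 2 and 4 (with $q=-2$) cover the non-orientable surface groups. For odd $p$, the completions of the latter are free.

*Proof.* 1. Under this hypothesis $\operatorname{gr}\mathbb Z_p[[G]]\cong U(L(G))$, by a theorem of Hartl (see [H, §1]). This algebra is torsion-free by PBW.

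2. For a primitive $p$-th root of unity $\zeta$, there is a module isomorphism $I\cong\mathbb Z_p[\zeta]$ carrying $I^k$ to $(\zeta-1)^{k-1}$. Moreover, $p$ is a unit times $(\zeta-1)^{p-1}$.

3. Consider the surjection
$$\mathbb F_p\oplus(\operatorname{gr}I/t\operatorname{gr}I)\to\operatorname{gr}\mathbb F_p[[G]]$$
of algebras generated in degree one. In degree $k\ge1$ its target is $I^k/(I^{k+1}+I^k\cap pI)$. Since $pI\subseteq I^{e+1}$, the map is bijective in degrees at most $e+1$. The hypothesis on relations makes it bijective in all degrees.

Thus $I^k\cap pI=(I^{k+1}\cap pI)+pI^{k-e}$ for $k>e$. Iteration and compactness give $I^k\cap pI=pI^{k-e}$. As $\mathbb Z_p[[G]]$ is torsion-free, $t$ is injective.

4. Put $X_i=x_i-1$. The relation in $\mathbb Z_p[[G]]$ can be written
$$X_dX_{d-1}=qX_1+\sum_uc_uu,\tag{6}$$
where each word $u$ has length at least $3$, or has length $2$ and is lexicographically smaller than $X_dX_{d-1}$. If $d=2$, every $u$ contains $X_1$, since setting $x_1=1$ kills the relator.

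Call a word *normal* if it avoids $X_dX_{d-1}$. Rewriting a term $cu$ by (6) converges. Indeed, each new term is larger in the ordering by $|u|+v_p(c)$, then by $v_p(c)$, then by decreasing lexicographic order. So the normal words span topologically.

Modulo $p$, the leading word $X_dX_{d-1}$ of the relation does not overlap itself. By Anick's criterion and the theorem on strongly free relations [Fo], the normal words form a basis of $\operatorname{gr}\mathbb F_p[[G]]$. Hence they form a topological basis of the torsion-free module $\mathbb Z_p[[G]]$.

For $d\ge3$, let $\nu(u)$ be the number of letters $X_1$ in $u$. For $d=2$, let $\nu(u)=\infty$ if $X_1$ occurs, and $\nu(u)=0$ otherwise. Say that $cu$ has *weight at least $k$* if there is an integer $j$ with
$$0\le j\le\nu(u),\qquad q^j\mid c,\qquad|u|+j\ge k.$$
Such a term lies in $I^k$: use (6) to replace $qX_1$ by longer words, $j$ times.

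Conversely, $I^k$ is topologically spanned by words of length at least $k$, and rewriting preserves weight at least $k$. For the term $qX_1$ in (6), replace $j$ by $j+1$; for the other terms, keep $j$. So $I^k$ consists exactly of the series in normal words all of whose terms have weight at least $k$. The nonempty normal words of length at most $n$ therefore split $I/I^{n+1}$. ∎

## 6. Proof of Theorem C

The groups $L_n(G)$ and $I^n/I^{n+1}$ for $n\ge1$ are finite $p$-groups, so we may pass to the pro-$p$ completion.

Expanding $(1+X)^p=1$ gives $R(C_p)=\mathbb F_p[t][x]/(x^p+tx)$. By Corollary B,
$$R:=R(G)=\mathbb F_p[t]\langle x_1,\dots,x_r\rangle\big/\big(x_v^p+tx_v;\ [x_u,x_v]\text{ for edges }uv\big),$$
and $t$ is injective on $R$. Since $L(C_p)$ embeds in $R(C_p)$, Theorem A(b) shows that $L(G)$ embeds in $R$. This gives $D_nG=\gamma_nG$. The image is the $\mathbb F_p$-Lie subalgebra generated by the $x_v$.

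In $R$ we have $(\operatorname{ad}x_v)^p=\operatorname{ad}(x_v^p)=-t\operatorname{ad}x_v$. So there is a Lie map $\psi\colon\mathfrak g\to R$. In $\mathfrak g$, the derivation $(\operatorname{ad}x_v)^p+t\operatorname{ad}x_v$ kills the generators, so
$$t[x_v,y]=-(\operatorname{ad}x_v)^py\qquad(y\in\mathfrak g).\tag{7}$$

We claim that $\psi$ is injective. Put $\bar{\mathfrak g}=\mathfrak g/t\mathfrak g$. By (7), each $x_v^p$ is central in $U(\bar{\mathfrak g})$. Comparing presentations gives
$$R/tR=U(\bar{\mathfrak g})/(x_1^p,\dots,x_r^p).$$
Extend the $x_v$ to a basis of $\bar{\mathfrak g}$. The ideal on the right is spanned by the PBW monomials in which some $x_v$ has exponent at least $p$. Hence $\bar{\mathfrak g}\to R/tR$ is injective.

A nonzero homogeneous element of $\ker\psi$ of least degree would therefore have the form $ty$. Since $t$ is injective on $R$, we would get $\psi(y)=0$, a contradiction. This proves the claim.

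So $L(G)$ is the $\mathbb F_p$-subalgebra of $\mathfrak g$ generated by the $x_v$. By (7), this subalgebra is $(\bigoplus_v\mathbb F_px_v)\oplus[\mathfrak g,\mathfrak g]$.

Let $g\in\gamma_kG$ with $k\ge2$. The binomial theorem, with $pI\subseteq I^p$ and $pk\ge k+p$, gives
$$g^p-1\equiv p(g-1)\pmod{I^{k+p}}.$$
So $t$ acts as the $p$-th power map. The graded module $L_{\ge2}(G)\subseteq R$ is torsion-free over $\mathbb F_p[t]$, hence free. Corollary B gives the degrees of its generators.

Finally, let $p=2$, and let $\mathcal K$ be the clique complex of $\Gamma$. We use two results of [VV]:

- there is a graded surjection $N_{\mathcal K}[t]\to L_{\ge2}(G)$, with $\deg t=1$;
- $U(N_{\mathcal K})\cong H_*(\Omega\mathcal Z_{\mathcal K};\mathbb F_2)$ as graded algebras, where $\mathcal Z_{\mathcal K}$ is the moment-angle complex.

This loop homology algebra has Poincaré series $1/P_\Gamma(1+z,\dots,1+z)$, by a theorem of Panov and Ray (see [BP, §8.5]). By PBW, $N_{\mathcal K}$ has dimension $c_k$ in degree $k$. The source and target of the surjection thus have the same finite dimension in every degree. So it is an isomorphism, as conjectured. ∎

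## 7. Proof of Theorem D

**Sufficiency.** A vertex adjacent to all others splits off as a direct factor on both sides. So we may assume that every $L(G_v)$ is torsion-free. This case is Hamza's theorem, and it also follows from our results. Corollary B with $e=0$ gives $U(\Gamma L)\cong\operatorname{gr}\mathbb Z_p[[G_\Gamma]]$. A Lie algebra over a principal ideal domain embeds in its enveloping algebra (Lazard, Cartier). The embedding of $\Gamma L$ factors through $L(G_\Gamma)$, so $\Gamma L\to L(G_\Gamma)$ is injective.

For necessity we compare growth rates. Put $l_n(G)=\dim L_n(G)/pL_n(G)$. The algebra $U(L(G)/p)$ has Hilbert series
$$u_G(z)=\prod_n(1-z^n)^{-l_n(G)}.$$
The natural map $\theta\colon U(L(G)/p)\to\operatorname{gr}\mathbb F_p[[G]]$ is surjective, so $u_G\ge h_G$ coefficientwise.

**Lemma 7.** *If $L(G)$ has torsion, then $u_G\ne h_G$.*

*Proof.* Suppose that $\theta$ is bijective. Choose elements $g_i\in\gamma_{d_i}G$, ordered by degree, whose classes decompose each $L_d(G)$ into nonzero cyclic summands. Their classes $\xi_i$ form a basis of $L(G)/p$. By PBW, the elements $\xi_i^{p^j}$ are linearly independent.

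If $\lambda\in\mathbb Z_p$ has valuation $j<\infty$, then the initial form of $g_i^\lambda-1$ in $\operatorname{gr}\mathbb F_p[[G]]$ is a nonzero multiple of $\xi_i^{p^j}$. Hence $\prod_ig_i^{\lambda_i}=1$ forces all $\lambda_i=0$.

But if the class of $g_k$ has finite order $q$, then $g_k^q\prod_{d_i>d_k}g_i^{\lambda_i}=1$ for suitable $\lambda_i$. This is a contradiction. ∎

By Jennings' formula, $u_G=h_G$ is equivalent to the Mináč–Rogelstad–Tân identities of [H, Theorem 1], with rank read as the minimal number of generators. So Lemma 7 is also a converse to that theorem.

**Lemma 8.** *If $h_G=\sum h_kz^k$, then $l_n(G)\le2(h_1+\dots+h_n)$.*

*Proof.* Let $\mathfrak z$ be the restricted Lie algebra of the Zassenhaus filtration of $\bar G=G/\gamma_{n+1}G$. It is generated in degree one and embeds in $\operatorname{gr}\mathbb F_p[[\bar G]]$ [DDMS, Chapters 11–12]. Put $b=\dim\mathfrak z_{\le n}$, so that $b\le h_1+\dots+h_n$.

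The ordinary Lie subalgebra $\mathfrak l$ generated by $\mathfrak z_1$ lies in $\mathfrak z_{\le n}$. By Jacobson's formula, $\mathfrak z$ is spanned by the iterated $p$-th powers of a homogeneous basis of $\mathfrak l$, and $[\mathfrak z,\mathfrak z]\subseteq\mathfrak l$. So $\mathfrak z_{>n}$ is central. The $p$-th power map makes it a module over a polynomial ring $\mathbb F_p[\tau]$ with at most $b$ generators.

This ring is a principal ideal domain, so every submodule also has at most $b$ generators. For a graded submodule they can be chosen homogeneous, because $\tau$ raises degrees. Hence every graded restricted subalgebra of $\mathfrak z$ has at most $2b$ homogeneous generators.

Apply this to the subalgebra attached to $\gamma_n\bar G$ with the induced filtration. Lifts of its generators generate $\gamma_n\bar G=L_n(G)$. ∎

**Necessity.** Suppose that $L(G_v)$ has torsion and that $u\ne v$ is not adjacent to $v$. The comparison map for $\{u,v\}$ is a retract of the one for $\Gamma$. So it suffices to treat $G=A\sqcup B$, where $L(A)$ has torsion and $B\ne1$.

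Assume that $L(G)$ is the coproduct of $L(A)$ and $L(B)$. Then
$$h_G=\frac{h_Ah_B}{1-(h_A-1)(h_B-1)},\qquad u_G=\frac{u_Au_B}{1-(u_A-1)(u_B-1)}.$$
The first formula follows from Lemma 2 modulo $p$. The second is the Hilbert series of a coproduct of connected graded algebras.

Let $\varrho$ be the radius of convergence of $h_G$. Its coefficients are positive integers and are submultiplicative. By Fekete's lemma, $0<\varrho\le1$ and $h_k\ge\varrho^{-k}$. Thus $h_G(\varrho)=\infty$.

The series $(h_A-1)(h_B-1)$ is less than $1$ on $[0,\varrho)$, so it is at most $1$ at $\varrho$. In particular, $h_A(\varrho)$ and $h_B(\varrho)$ are finite. Since $h_G(\varrho)=\infty$, the value at $\varrho$ is exactly $1$.

By Lemma 7, $(u_A-1)(u_B-1)$ is greater than $1$ at $\varrho$, possibly infinite. By monotone convergence, it exceeds $1$ at some $z<\varrho$. So $u_G(z)=\infty$. However, Lemma 8 gives $\sum_nl_n(G)z^n<\infty$, so the product defining $u_G(z)$ converges. This contradiction proves Theorem D. ∎
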